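# The greedy policy of Q-learning: sharp sample complexity and the role of the stepsize

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=(1-\gamma)^{-1}$ be the horizon of a discounted Markov decision process. Up to logarithmic factors, synchronous Q-learning is known to need $H^4\varepsilon^{-2}$ iterations to estimate the optimal Q-function within $\varepsilon$. For the policy it returns, the usual conversion of value error into policy loss gives only the upper bound $H^6\varepsilon^{-2}$. We determine the order of this second complexity, and find that it depends on the stepsize. With the best constant or rescaled linear stepsize, $H^5\varepsilon^{-2}$ iterations are necessary and sufficient. With a geometrically decreasing stepsize, $H^4\varepsilon^{-2}$ iterations suffice for $\varepsilon\le1$, and no deterministic stepsize does better. The algorithm is not modified, and no gap, mixing or uniqueness condition is imposed. Both upper bounds come from an estimate of the Bellman residual of the last iterate, which we prove by changing the clock of the algorithm and applying Gaussian isoperimetry.

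**Key words and phrases:** Q-learning; Stochastic approximation; Greedy policy; Bellman residual; Sample complexity.

## 1 Introduction

Q-learning is the stochastic approximation algorithm associated with Bellman's equation. Its convergence was established by Watkins and Dayan (1992) and Tsitsiklis (1994), and its rate has been studied by many authors since (Even-Dar and Mansour (2003), Wainwright (2019), Chen et al. (2020), Li et al. (2024), Peng (2026)).

Let $\mathcal X$ be a set of $D$ state-action pairs $x=(z,u)$, $P$ a transition kernel, $r:\mathcal X\to[0,1]$ a reward and $\gamma$ a discount factor. Set $H=(1-\gamma)^{-1}$. For $Q\in\mathbb R^{\mathcal X}$, set $V_Q(z)=\max_uQ(z,u)$ and $\mathcal TQ=r+\gamma PV_Q$. Let $Q^*$ be the fixed point of $\mathcal T$, and $V^*=V_{Q^*}$. Synchronous Q-learning is the recursion
$$Q_k(x)=(1-\eta_k)Q_{k-1}(x)+\eta_k\big[r(x)+\gamma V_{Q_{k-1}}(Z_k(x))\big],\tag{1}$$
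where the $Z_k(x)\sim P(\cdot|x)$ are independent over $k$ and $x$. After $n$ iterations, that is $nD$ samples, one acts according to a policy $\pi_n$ that is greedy for $Q_n$. Writing $V^\pi$ for the value of a policy $\pi$ and $\|\cdot\|$ for the maximum norm, the loss is
$$\mathcal L_n=\|V^*-V^{\pi_n}\|.$$

In this introduction we omit logarithmic factors. Li et al. (2024) proved that, with constant or rescaled linear stepsizes, $H^4\varepsilon^{-2}$ iterations are necessary and sufficient to obtain $\|Q_n-Q^*\|\le\varepsilon$. To our knowledge, the corresponding question for $\mathcal L_n$ has remained open. The inequality $\mathcal L_n\le2H\|Q_n-Q^*\|$ of Singh and Yee (1994) gives the upper bound $H^6\varepsilon^{-2}$, while the minimax lower bound is $H^3\varepsilon^{-2}$ (Azar et al. (2013)). Algorithms that use variance reduction and certify their policy attain the minimax bound (Sidford et al. (2018), Chen, Lu and Zhang (2026)), but these results say nothing about (1).

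Our first aim is to answer the question for the usual stepsizes. The order is $H^5\varepsilon^{-2}$. The policy is thus better than the Singh–Yee inequality predicts, but worse than the values.

Our second aim is to show that a change of stepsize removes the remaining loss. If $\eta_k$ decreases geometrically from about $H/n$ to about $1/n$, then $H^4\varepsilon^{-2}$ iterations suffice. This order is optimal among all deterministic stepsizes. Decreasing schedules tuned to $n$ are known to improve the last iterate of stochastic gradient descent (Ge et al. (2019), Jain et al. (2019)). Bonnerjee et al. (2026) study such schedules for the Q-values of (1).

The upper bounds rest on the inequality of Williams and Baird (1993),
$$\mathcal L_n\le2H\|\mathcal TQ_n-Q_n\|.\tag{2}$$
It holds because $Q_n$ is within $H\|\mathcal TQ_n-Q_n\|$ both of $Q^*$ and of the Q-function of $\pi_n$. Residuals of nonexpansive stochastic iterations were studied by Bravo and Cominetti (2024). Here we must show that the residual can be $H$ times smaller than the error $Q_n-Q^*$. The difficulty is that the greedy policies along the run depend on the noise, so the linearized noise terms are not martingales.

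We proceed as follows. We speed up the clock of the algorithm on one part of a time window and slow it down on another. In a Gaussian approximation this leaves the law of the result unchanged. On the other hand, to first order, it adds to the value of the greedy policies a difference between two averages of the residual. Gaussian isoperimetry forces this difference to be small. Summing over dyadic windows gives an inequality that bounds the residual by the noise plus a small multiple of the residual itself. Deformations that preserve the law of a random environment are a familiar tool for directed polymers; we do not know of an earlier use for (1).

Section 2 states the results, Section 3 reduces them to a series of lemmas, and Section 4 proves the lemmas.

## 2 Assumptions and main results

Throughout, $n\ge2$ and the stepsizes $\eta_1,\dots,\eta_n\in(0,1]$ are deterministic. They may depend on $n$ and $\gamma$. Ties between greedy actions are broken in any fixed way. We set
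$$t_0=0,\qquad t_k=\eta_1+\dots+\eta_k,\qquad\tau=t_n .$$
The letters $c$ and $C$ denote positive absolute constants whose values may change.

### 2.1 Upper bounds

Let $\delta\in(0,1)$ and $L=C_0\log(nD/\delta)$. Here $C_0$ is a large absolute constant, and $c_0$ below is a small one. Set
$$\bar\eta=\max_{k:\,t_k\ge\tau-10HL}\eta_k,\qquad\kappa=\max_{k:\,t_k\ge\tau-10HL}\frac{\eta_k}{1+\tau-t_k}.$$
We use the following assumptions.

**(A1)** $\gamma\in[1/2,1)$, and $Q_0\in[0,H]^{\mathcal X}$ is deterministic.

**(A2)** *i)* $\tau\ge10HL$ and $\bar\eta\le c_0/(H^2L)$.

*ii)* If $k<l$ and $t_k\ge\tau-10HL$, then $|\log(\eta_k/\eta_l)|\le3(t_l-t_k)/(1+\tau-t_l)$.

**Theorem 1 (Residual of the last iterate).** *Under (A1) and (A2), with probability at least $1-\delta$,*
$$\|\mathcal TQ_n-Q_n\|\le CL^6\big(H\sqrt\kappa+H^2\bar\eta\big).$$

**Corollary 1 (Geometric stepsize).** *Let (A1) hold and $0<\varepsilon\le1$. Choose*
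$$\eta_k=\kappa(1+\kappa)^{n-k},\qquad\text{where }(1+\kappa)^n=1+10HL.$$
*If $n\ge CL^{13}H^4\varepsilon^{-2}$, then $\mathcal L_n\le\varepsilon$ with probability at least $1-\delta$.*

**Corollary 2 (Usual stepsizes).** *Let (A1) hold, $0<\varepsilon\le H$ and $\lambda=10HL$. Choose $\eta_k=\lambda/n$ or $\eta_k=\lambda/(\lambda+k)$. If $n\ge CL^{13}H^5\varepsilon^{-2}$, then $\mathcal L_n\le\varepsilon$ with probability at least $1-\delta$.*

### 2.2 Lower bounds

Here $H\ge8$ and $Q_0=0$, and (A2) is not assumed. Let $\mathcal R_n$ be the supremum of $\mathbb E\mathcal L_n$ over the decision processes with discount $\gamma$, at most four states and two actions.

**Theorem 2 (Arbitrary stepsizes).** *For every choice of stepsizes,*
$$\mathcal R_n\ge\frac c{\log n}\min\Big\{H,\frac{H^2}{\sqrt n}\Big\}.$$

**Theorem 3 (Usual stepsizes, and stepsizes that ignore $n$).**

1. *If $(\eta_k)$ is nonincreasing and $(k\eta_k)$ is nondecreasing, then*
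$$\mathcal R_n\ge\frac c{\log n}\min\Big\{H,\frac{H^{5/2}}{\sqrt n}\Big\}.$$
2. *For every infinite sequence $(\eta_k)$ that does not depend on $n$, we have $\limsup_n\sqrt n\,\mathcal R_n\ge cH^{5/2}$.*

Part 1 covers all constant stepsizes, all rescaled linear stepsizes, and $\eta_k=k^{-\alpha}$ for $0\le\alpha\le1$. Since $\mathcal L_n\le H$, the corollaries also bound $\mathbb E\mathcal L_n$ when $\delta=\varepsilon/H$. Up to logarithmic factors, Corollary 1 therefore matches Theorem 2, and Corollary 2 matches Theorem 3. We have not tried to optimize the powers of $L$.

## 3 Outlines of the proofs

Inequalities, powers and absolute values of vectors are taken coordinatewise. Under (A2) we have $H,L,\tau\le n$ and $\bar\eta\ge\kappa\ge1/(2n)$. A quantity is called *negligible* if it is at most $(nD)^Ce^{-L/2}$. An event holds *with high probability* if its complement has negligible probability. The constants $C$ do not depend on $C_0$. For $C_0$ large, each negligible quantity below is thus less than $\delta/n^3$.

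### 3.1 Continuous time and linear equations

All the $Q_k$ lie in $[0,H]^{\mathcal X}$. For $t_k\le s<t_{k+1}$, and for $s=\tau$, $k=n$, set
$$q(s)=Q_k,\qquad\rho(s)=\mathcal TQ_k-Q_k,$$
so that $\|\rho\|\le H$. Set also $\eta(s)=\eta_k$ on $(t_{k-1},t_k]$, and define
$$\xi_k(x)=\gamma\big[V_{Q_{k-1}}(Z_k(x))-PV_{Q_{k-1}}(x)\big].$$
Then (1) reads
$$q(s)=Q_0+\int_0^s\rho(t)\,dt+N(s),\qquad N(s)=\sum_{i\le k}\eta_i\xi_i-(s-t_k)\rho(s).\tag{3}$$
Let $\xi^*_k$ be defined like $\xi_k$ with $V^*$ in place of $V_{Q_{k-1}}$. Set
$$N^*(s)=\sum_{t_k\le s}\eta_k\xi_k^*,\qquad\sigma^2(x)=\operatorname{Var}\xi_k^*(x).$$

For a deterministic policy $\pi$, let $(A_\pi f)(x)=\gamma\sum_zP(z|x)f(z,\pi(z))$. Then $\mathcal TQ=\max_\pi(r+A_\pi Q)$. A *control* is a measurable map $s\mapsto A(s)\in\{A_\pi\}$, and we write $B(s)=I+A(s)$. A *rate* is a measurable function $\beta$ with $|\beta-1|\le1/2$. For $s\le b$, let $\Phi_A^\beta(b,s)$ solve
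$$\partial_s\Phi_A^\beta(b,s)=\beta(s)\Phi_A^\beta(b,s)(I-A(s)),\qquad\Phi_A^\beta(b,b)=I .$$

This matrix has a probabilistic meaning. A particle starts from $x$ at time $b$ and runs backward in time. At each point $t$ of a Poisson process with intensity $\beta$, it is killed with probability $1-\gamma$, and otherwise moves according to $A(t)/\gamma$. Then $\Phi_A^\beta(b,s)(x,x')$ is the probability that it is at $x'$ at time $s$. We omit $\beta$ when $\beta=1$. In particular,
$$\Phi_A(b,s)\mathbf 1=e^{-(b-s)/H}\mathbf 1,\qquad\Phi_A(b,s)\ge e^{-(b-s)}I.\tag{4}$$

Fix an interval $[a,b]$. For a bounded measurable path $M$, let $Y^\beta(y_0,M)$ be the value at time $b$ of the solution of
$$y(s)=y_0+\int_a^s\beta(\mathcal Ty-y)\,dt+M(s)-M(a).\tag{5}$$
Let $Y_A^\beta(y_0,M)$ be the same quantity with $\mathcal Ty$ replaced by $r+A(t)y$. Thus
$$Y_A^\beta(y_0,M)=\Phi_A^\beta(b,a)y_0+\int_a^b\beta(s)\Phi_A^\beta(b,s)r\,ds+\int_a^b\Phi_A^\beta(b,s)\,dM(s),$$
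where the last integral is defined pathwise by integration by parts. Finally, let $\omega(M)$ be the vector of the suprema of $|M(s)-M(s')|$ over $s,s'\in[a,b]$ with $|s-s'|\le1$.

**Lemma 1.** *Let $m=b-a\ge1$, and let $A$ be any control.*

1. *$Y^\beta=\max_{A'}Y_{A'}^\beta$. The maximum is attained, in all coordinates, by the control that is greedy along the solution of (5).*
2. *$\big|\int_a^b\Phi_A^\beta(b,s)\,dM\big|\le2\omega(M)+3\int_a^b\Phi_A^\beta(b,s)B(s)\omega(M)\,ds\le8m\|\omega(M)\|$.*
3. *$\int_a^b\Phi_A(b,s)B(s)\sigma^2ds\le3H^2$.*
4. *If $|\beta-1|\le\theta$ and $\theta^2m\le1$, then, at $(b,s)$ and for every vector $f$,*
$$|(\Phi_A^\beta-\Phi_A)f|\le2\theta\sqrt m\,(\Phi_Af^2)^{1/2},\qquad\Phi_A^\beta|f|\le2(\Phi_Af^2)^{1/2}.$$

From now on, $A$ is the random control that is greedy along $q$, and we drop the subscript $A$.

### 3.2 Proof of Theorem 1

Set $\chi=H^{3/2}\bar\eta L$. The next two lemmas replace the noise by a Gaussian one.

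**Lemma 2 (Preliminary upper bound).** *With high probability, on $[\tau-7HL,\tau]$,*
$$\|q-Q^*\|\le CH^{3/2}\sqrt{\bar\eta L}\qquad\text{and}\qquad\|\omega(N-N^*)\|\le C\chi .$$

**Lemma 3 (Gaussian approximation).** *Let $\tau-6HL\le a<b\le\tau$. On an extension of the probability space, there is a standard Brownian motion $W$ in $\mathbb R^{\mathcal X}$, independent of $q(a)$, with the following property. The process $G(s)=\sigma\int_a^s\sqrt{\eta(t)}\,dW(t)$ satisfies $\|\omega(N-G)\|\le C\chi$ on $[a,b]$ with high probability.*

Rather than $\rho$, we study its average
$$K(b)=\int_0^be^{-(b-s)}\Phi(b,s)\rho(s)\,ds.$$
Since $\partial_b\Phi(b,s)=(A(b)-I)\Phi(b,s)$, we have, almost everywhere,
$$\rho=K'+(2I-A)K,\qquad\|K\|\le H,\qquad\|K'\|\le4H.\tag{6}$$
The following lemma is the main step.

**Lemma 4 (Change of clock).** *Fix $b\in[\tau-HL-1,\tau]$ and $m\in[1,4HL]$. Set $a=b-m$ and $\eta^*=\kappa(1+\tau-a)$. Let $\varphi:[a,b]\to[-1,1]$ be deterministic and $1$-Lipschitz, with $\varphi(a)=0$ and $\int_a^b\varphi=0$. Set*
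$$\Theta=\int_a^b\varphi(s)\Phi(b,s)\rho(s)\,ds,$$
$$I_\sigma=\int_a^b\Phi(b,s)B(s)\sigma^2ds,\qquad I_K=\int_a^b\Phi(b,s)B(s)K^2(s)\,ds .$$
*Then, with high probability,*
$$\Big(\frac\Theta m\Big)^2\le C\Big[L^6m\chi^2+L^7\eta^*\frac{I_\sigma}m+L^{-6}\frac{I_K}m\Big].$$

Let $w(\ell)=1/(1+\ell)$. For a large absolute constant $C_1$, set
$$\Gamma=C_1L^{12}H^4\bar\eta^2,\qquad f(s)=C_1B(s)\big[L^{-3}K^2(s)+L^{11}\kappa(1+\tau-s)\sigma^2\big].$$

**Lemma 5.** *For each fixed $b\in[\tau-HL-1,\tau]$, with high probability,*
$$K^2(b)\le\Gamma+\int_0^bw(b-s)\Phi(b,s)f(s)\,ds.\tag{7}$$

**Lemma 6.** *For $0\le s\le b_0\le\tau$ and every vector $v\ge0$,*
$$\int_s^{b_0}w(b_0-b)w(b-s)\Phi(b_0,b)B(b)\Phi(b,s)v\,db\le CL^2w(b_0-s)\Phi(b_0,s)v+Cne^{-L}\|v\|.$$

We now prove the theorem. Let $E$ be the random set of $b\in[\tau-HL-1,\tau]$ at which (7) fails. The failure probabilities in Lemmas 2–5 are in fact at most $(nD)^Ce^{-L}$. By Fubini's theorem and Markov's inequality, $E$ has Lebesgue measure at most $e^{-L/2}$ with high probability. We work on this event.

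Take $b_0\in[\tau-1,\tau]\setminus E$, and set
$$F=\int_0^{b_0}w(b_0-b)\Phi(b_0,b)f(b)\,db .$$
Since $(1+\tau-b)w(b_0-b)\le2$, Part 3 of Lemma 1 gives
$$F\le CL^{11}\kappa H^2+CL^{-3}\int_0^{b_0}w(b_0-b)\Phi(b_0,b)B(b)K^2(b)\,db .$$
In the last integral, the contribution of $E$ is negligible. By (4), so is that of $b<b_0-HL$. For the other values of $b$, we insert (7), exchange the integrals, and apply Lemma 6 with $v=f(s)$. Using $\int_0^\tau w\le L$ and $\|f\|\le n^C$, we obtain
$$F\le CL^{11}\kappa H^2+CL^{-3}(L\Gamma+L^2F).$$
For $C_0$ large, the coefficient of $F$ on the right is at most $1/2$. Hence (7) yields
$$\|K(b_0)\|\le CR,\qquad R=L^6(H\sqrt\kappa+H^2\bar\eta).$$
As $K$ is $4H$-Lipschitz and $E$ has negligible measure, this bound extends to all $b_0\in[\tau-1,\tau]$.

Let $s\in[\tau-1,\tau]$. By (6), $\|\int_s^\tau\rho\|\le CR$. The stepsizes with $t_k>\tau-1$ are at most $2\kappa$, and their sum is at most $2$. By Azuma's inequality, with high probability and for all such $s$,
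$$\|N(\tau)-N(s)\|\le CH\sqrt{\kappa L}+H\bar\eta\le CR.$$
Thus (3) gives $\|q(\tau)-q(s)\|\le CR$. Since $\mathcal T$ is nonexpansive, $\|\rho(\tau)-\rho(s)\|\le CR$. We conclude that
$$\|\rho(\tau)\|\le\Big\|\int_{\tau-1}^\tau\rho\Big\|+CR\le CR .\qquad\square$$

### 3.3 Proof of Corollaries 1 and 2

For the geometric stepsize, $\tau=10HL$ and $\eta_k=\kappa(1+\tau-t_k)$. So the two meanings of $\kappa$ agree, and (A2) *ii)* holds. We have $\kappa\le CL/n$ and $\bar\eta\le CHL^2/n$, which gives (A2) *i)*. By (2) and Theorem 1,
$$\mathcal L_n\le C\big(L^{13/2}H^2n^{-1/2}+L^8H^4n^{-1}\big)\le\varepsilon .$$

For the constant stepsize of Corollary 2, (A2) is immediate. For $\eta_k=\lambda/(\lambda+k)$, we have
$$\tau-t_k\ge\lambda\log\frac{\lambda+n+1}{\lambda+k+1},\qquad0\le\log\frac{\eta_k}{\eta_l}\le\frac{2(t_l-t_k)}\lambda\quad(k<l).$$
It follows that $\tau\ge\lambda$, that $\bar\eta\le C\lambda/n$, and that (A2) holds. In both cases $\kappa\le\bar\eta\le CHL/n$ and $H\sqrt{\bar\eta}\le1$. Hence $\mathcal L_n\le CL^{13/2}H^{5/2}n^{-1/2}\le\varepsilon$. $\square$

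### 3.4 Proof of Theorems 2 and 3

Set $\nu_n^2=\sum_{k\le n:\,t_n-t_k\le1/4}\eta_k^2$. The next two lemmas hold in the setting of Section 2.2.

**Lemma 7.** $\displaystyle\mathcal R_n\ge\frac c{\log n}\Big[He^{-2\tau/H}+\min\{H,H^2/\sqrt n\}\Big]$.

**Lemma 8.** *If $\tau\ge5H$, then $\mathcal R_n\ge c\min\{H,H^2\nu_n\}$.*

Theorem 2 is contained in Lemma 7. We turn to Theorem 3. If $\tau<5H$, its first part also follows from Lemma 7. Otherwise, the stepsizes that enter $\nu_n$ have sum larger than $1/4$, so $\nu_n^2\ge\eta_n/4$. Moreover, $\eta_k\le n\eta_n/k$ implies $5H\le\tau\le n\eta_n(1+\log n)$. Lemma 8 now gives the first part.

For the second part, suppose first that $t_n\le(H/8)\log n$ infinitely often. Then the upper limit is infinite, by Lemma 7. Suppose next that $t_n>(H/8)\log n$ for all large $n$, and let $j_n$ be the number of terms in $\nu_n^2$. For large $n$,
$$\nu_n^2\ge1/(16j_n),\qquad t_n-t_{n-j_n}\le5/4 .$$
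If we had $j_n>20n/H$ for all large $n$, iterating the second inequality would give $t_n\le(H/16)\log n+O(1)$, a contradiction. Thus $\nu_n^2\ge H/(320n)$ infinitely often, and Lemma 8 applies. $\square$

## 4 Proof of Lemmas

### 4.1 Proof of Lemma 1

Part 1 follows from $\mathcal Ty\ge r+A'y$, with equality for a greedy control, and from $\Phi_{A'}^\beta\ge0$.

For Part 2, assume that $M(a)=0$, and set
$$U(s)=M(s)-\int_a^se^{-(s-t)}M(t)\,dt=\int_0^\infty e^{-t}\big[M(s)-M(a\vee(s-t))\big]dt .$$
Then $|U|\le\omega(M)\int_0^\infty\lceil t\rceil e^{-t}dt\le2\omega(M)$, and $dM=dU+U\,ds$. Integration by parts gives
$$\int_a^b\Phi_A^\beta\,dM=U(b)+\int_a^b\Phi_A^\beta\big[(1-\beta)I+\beta A\big]U\,ds,$$
from which the claim follows.

Part 3 is a form of the total variance bound of Azar et al. (2013); a version valid for all policies is also used by Chen, Lu and Zhang (2026). The function $h(y)=2Hy-y^2$ is increasing and concave on $[0,H]$, and $h(0)=0$. For every $\pi$,
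$$A_\pi h(Q^*)\le\gamma Ph(V^*)=\gamma h(PV^*)-\sigma^2/\gamma\le h(\gamma PV^*)-\sigma^2\le h(Q^*)-\sigma^2 .$$
Hence $\int\Phi_A\sigma^2ds\le\int\partial_s\Phi_A\,h(Q^*)\,ds\le H^2$. Moreover,
$$\int\Phi_AA\sigma^2ds=\int\Phi_A\sigma^2ds-\sigma^2+\Phi_A(b,a)\sigma^2\le2H^2 .$$

For Part 4, let $\Lambda$ be the density of the Poisson process with intensity $\beta$ on $[a,b]$, relative to the one with intensity $1$. Then $\mathbb E\Lambda=1$ and $\mathbb E\Lambda^2=\exp\int(\beta-1)^2\le1+2\theta^2m$. Both inequalities follow from the Cauchy–Schwarz inequality in the particle representation. $\square$

### 4.2 Proof of Lemma 2

The first bound is in substance that of Li et al. (2024). We obtain the form we need by the method of successive upper bounds, as in Mokkadem, Pelletier and Slaoui (2008).

Set $a_i=\tau-10HL+2Hi$. We construct deterministic numbers $e_i$, with $e_0=H$, such that $\|q-Q^*\|\le e_i$ on $[a_i,\tau]$ with high probability.

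Suppose that $e_i$ has been constructed. Over a time interval of length one, $\sum\eta_k^2\le2\bar\eta$. We apply Bernstein's inequality to $\xi_k^*$. We apply Azuma's inequality to the martingale differences $(\xi_k-\xi_k^*)\mathbf 1\{\|Q_{k-1}-Q^*\|\le e_i\}$, which are bounded by $2e_i$. A union bound over coordinates and pairs of indices shows that, with high probability on $[a_i,\tau]$,
$$\omega(N^*)\le C\big(\sigma\sqrt{\bar\eta L}+H\bar\eta L\big),\qquad\|\omega(N-N^*)\|\le Ce_i\sqrt{\bar\eta L}+2H\bar\eta.\tag{8}$$

Let $b\in[a_{i+1},\tau]$ and $a=b-2H$. Then $q(b)=Y(q(a),N)$ and $Q^*=Y(Q^*,0)$. For every control $A'$, the Cauchy–Schwarz inequality and Part 3 of Lemma 1 give $\int\Phi_{A'}(I+A')\sigma\,ds\le CH^{3/2}$. Parts 1 and 2 of Lemma 1, together with (A2) *i)*, thus yield
$$\|q(b)-Q^*\|\le\big(e^{-2}+CH\sqrt{\bar\eta L}\big)e_i+CH^{3/2}\sqrt{\bar\eta L}.$$
For $c_0$ small, we may take $e_{i+1}=e_i/2+CH^{3/2}\sqrt{\bar\eta L}$. After $\lceil L\rceil$ steps we have $a_i\le\tau-7HL$ and $e_i\le CH^{3/2}\sqrt{\bar\eta L}$. One more application of (8) gives the second bound. $\square$

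### 4.3 Proof of Lemma 3

We use the following theorem of Sakhanenko (1984). Let $X_1,\dots,X_p$ be independent and centered, and suppose that $\alpha\,\mathbb E|X_k|^3e^{\alpha|X_k|}\le\mathbb EX_k^2$ for some $\alpha>0$ and all $k$. Then they can be coupled with independent centered Gaussian variables $X_k'$ of the same variances, in such a way that
$$\mathbb E\exp\Big(c\alpha\max_j\Big|\sum_{k\le j}(X_k-X_k')\Big|\Big)\le1+\alpha\Big(\sum_k\mathbb EX_k^2\Big)^{1/2}.$$

For each $x$, we apply it to the variables $\eta_k\xi_k^*(x)$ with $a<t_k\le b$. They are bounded by $H\bar\eta$, so we may take $\alpha=1/(2H\bar\eta)$. With high probability, the partial sums differ by at most $CH\bar\eta L$. These families are independent over $x$ and independent of $q(a)$, and the couplings can be chosen with the same properties.

We take $X_k'/(\sigma(x)\sqrt{\eta_k})$ as the increment of $W_x$ over $[t_{k-1},t_k]$. We complete the path with independent Brownian bridges and increments. If $\sigma(x)=0$, we take any independent Brownian motion. With high probability, $G$ oscillates by at most $CH\bar\eta\sqrt L$ on each cell $[t_{k-1},t_k]$. Hence $\|\omega(N^*-G)\|\le C\chi$, and Lemma 2 completes the proof. $\square$

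### 4.4 Proof of Lemma 4

Set
$$\mu=L^{-3},\qquad\theta=\mu/\sqrt m,\qquad\beta=1+\theta\varphi,\qquad\psi(s)=a+\int_a^s\beta .$$
Since $\int\varphi=0$, the map $\psi$ is an increasing bijection of $[a,b]$. Take $W$ and $G$ from Lemma 3, and set
$$y_0=q(a),\qquad G^\beta(s)=\sigma\int_a^s\sqrt{\beta(t)\,\eta(\psi(t))}\,dW(t).$$
Let $\Theta^\beta$ be defined like $\Theta$, with $\Phi^\beta$ in place of $\Phi$. Note that $\eta\le\eta^*$ on $[a,b]$.

**First step: the effect of the new clock.** By (3), $dq=\beta(r+Aq-q)\,ds+dN-\theta\varphi\rho\,ds$. Therefore
$$q(b)+\theta\Theta^\beta=Y_A^\beta(y_0,N).\tag{9}$$

**Second step: comparison of the noises.** We have $|\psi(t)-t|\le\theta(b-t)$. Let $t$ and $\psi(t)$ lie in the cells of indices $k$ and $l$. Then
$$|t_k-t_l|\le\theta(b-t)+\bar\eta,\qquad1+\tau-\max(t_k,t_l)\ge(1+b-t)/2 .$$
By (A2) *ii)*, $|\log(\eta(\psi(t))/\eta(t))|\le6(\theta+\bar\eta)$. It follows that
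$$\big|\sqrt{\beta\,\eta\circ\psi}-\sqrt\eta\big|\le C\theta\sqrt{\eta^*}+C\bar\eta .$$
The maximal inequality for Brownian motion then gives, with high probability,
$$\omega(G^\beta-G)\le C\theta\sigma\sqrt{\eta^*L}+C\chi .$$
By Part 4 of Lemma 1 and $(B\sigma)^2\le2B\sigma^2$, we have $\int\Phi^\beta B\sigma\,ds\le C(mI_\sigma)^{1/2}$. By (4) and $m\ge1$, we have $\sigma^2\le CI_\sigma$. Since $\theta\sqrt m\le1$, Parts 1 and 2 of Lemma 1 now give
$$Y_A^\beta(y_0,N)\le Y_A^\beta(y_0,G^\beta)+Cm\chi+C(L\eta^*I_\sigma)^{1/2},\tag{10}$$
$$Y(y_0,G)\le q(b)+Cm\chi.\tag{11}$$

**Third step: invariance and isoperimetry.** We condition on $y_0$, which is independent of $W$, and fix a coordinate $x$. The process $G^\beta\circ\psi^{-1}$ has the law of $G$. Changing time in (5), we see that
$$F_1(W)=Y^\beta(y_0,G^\beta)(x)\qquad\text{and}\qquad F_0(W)=Y(y_0,G)(x)$$
have the same law. Both are continuous functions of the path $W$, since the integrands in $G$ and $G^\beta$ have bounded variation.

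Choose $\zeta$ such that $\mathbb P(F_0<\zeta)\le e^{-L}\le\mathbb P(F_0\le\zeta)$. The closed set $S=\{F_1\le\zeta\}$ then has Wiener measure at least $e^{-L}$. Let $\mathbb B$ be the set of paths $g$ with $g(a)=0$ and $\int\sum_{x'}\dot g_{x'}^2\le1$, and let $\mathcal N$ be the standard normal distribution function. The inequality of Borell (1975) states that, for $p\ge0$,
$$\mathbb P(W\in S+p\mathbb B)\ge\mathcal N\big(\mathcal N^{-1}(\mathbb P(W\in S))+p\big).$$
Take $p=2\sqrt{2L}$. With probability at least $1-2e^{-L}$, we have $F_0(W)\ge\zeta$ and $W=W'+g$ for some $W'\in S$ and $g\in p\mathbb B$.

On this event, the following argument is deterministic and holds for every control. It therefore holds for the random control $A$. The quantity $Y_A^\beta(y_0,G^\beta)(x)$ is an affine function of the Brownian path, and its value at $W'$ is at most $F_1(W')\le\zeta$. By the Cauchy–Schwarz inequality, its values at $W$ and $W'$ differ by at most
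$$Cp\Big(\eta^*\int_a^b\sum_{x'}\Phi^\beta(b,s)(x,x')^2\sigma^2(x')\,ds\Big)^{1/2}.$$
Part 4 of Lemma 1, applied to indicator vectors, gives $\Phi^\beta(x,x')^2\le4\Phi(x,x')$. After a union bound over $x$, we thus have with high probability
$$Y_A^\beta(y_0,G^\beta)\le Y(y_0,G)+C(L\eta^*I_\sigma)^{1/2}.\tag{12}$$
Combining (9)–(12), we obtain
$$\theta\Theta^\beta\le Cm\chi+C(L\eta^*I_\sigma)^{1/2}.\tag{13}$$

**Fourth step: return to the original clock.** We substitute (6) and integrate by parts. Since $\varphi(a)=0$,
$$\Theta^\beta=\varphi(b)K(b)+\int_a^b\Phi^\beta(b,s)\big[(\varphi-\varphi')I-\theta\varphi^2(I-A)\big]K\,ds .$$
The same formula with $\theta=0$ gives $\Theta$. Subtracting, and using Part 4 of Lemma 1, we get
$$|\Theta^\beta-\Theta|\le C(\mu+\theta)\int_a^b(\Phi BK^2)^{1/2}ds\le C\mu(mI_K)^{1/2}.$$
Together with (13), this gives
$$\frac\Theta m\le C\Big[\frac{\sqrt m\,\chi}\mu+\frac1\mu\Big(\frac{L\eta^*I_\sigma}m\Big)^{1/2}+\mu\Big(\frac{I_K}m\Big)^{1/2}\Big].$$
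The same bound holds for $-\varphi$, which proves the lemma. $\square$

### 4.5 Proof of Lemma 5

Let $g_0$ be the probability density on $[0,\infty)$ proportional to $(e^{-\ell}-e^{-L})_+$. Its $L^1$ distance from $e^{-\ell}$ is at most $CLe^{-L}$. Choose $J$ such that $H\le2^J<2H$; then $J+1\le L$. For $j\le J$, set $g_j(\ell)=2^{-j}g_0(2^{-j}\ell)$. Let $g_{J+1}$ be the symmetric triangular density on $[2^JL,2^{J+1}L]$.

For $0\le j\le J$, set $m_j=2^{j+1}L\le4HL$ and
$$\varphi_j(b-\ell)=c\,2^j(g_j-g_{j+1})(\ell).$$
For $c$ small, $\varphi_j$ satisfies the conditions of Lemma 4 with $m=m_j$. Let $\Theta_j$ be the corresponding integral. By (4), $\|\int g_{J+1}(\ell)\Phi(b,b-\ell)\rho(b-\ell)\,d\ell\|\le He^{-L}$. Telescoping, we get
$$|K(b)|\le CL\sum_{j=0}^J\frac{|\Theta_j|}{m_j}+CHLe^{-L}.$$
Consequently $K^2(b)\le CL^3\sum_j(\Theta_j/m_j)^2+\bar\eta^2$.

We apply Lemma 4 to each term. For $\ell=b-s\ge0$,
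$$\sum_jm_j\le8HL,\qquad\sum_{j:\,m_j\ge\ell}\frac1{m_j}\le4w(\ell),$$
$$\sum_{j:\,m_j\ge\ell}\frac{1+\tau-b+m_j}{m_j}\le4(1+\tau-b)w(\ell)+L\le5L(1+\tau-s)w(\ell).$$
Since $L^{10}H\chi^2=L^{12}H^4\bar\eta^2$, these three estimates give (7). $\square$

### 4.6 Proof of Lemma 6

Let $\Delta\subset[s,b_0]$ be an interval of length at most one. Consider the particle started at time $b_0$. Let $X$ be its position at time $s$, with $v(X)=0$ if it has been killed. Let $\mathsf n$ be the number of Poisson points in $\Delta$.

Inserting a point at time $b$ replaces $\Phi(b_0,s)$ by $\Phi(b_0,b)A(b)\Phi(b,s)$. By the Palm formula for the Poisson process,
$$\int_\Delta\Phi(b_0,b)B(b)\Phi(b,s)v\,db=\mathbb E\big[(|\Delta|+\mathsf n)v(X)\big]\le(1+L)\Phi(b_0,s)v+Ce^{-L}\|v\|.$$
Here the expectation concerns only the particle, and we have used $\mathbb E[\mathsf n;\mathsf n>L]\le Ce^{-L}$.

Now partition $[s,b_0]$ into unit intervals and at most one shorter interval. Since
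$$w(b_0-b)w(b-s)=\frac{w(b_0-b)+w(b-s)}{2+b_0-s},$$
the suprema of this product over the intervals add up to at most $CLw(b_0-s)$. The lemma follows. $\square$

### 4.7 Proof of Lemma 7

In this proof and the next, we set
$$\Pi_k=\prod_{i\le k}(1-\eta_i/H),\qquad w_{i,k}=\eta_i\prod_{l=i+1}^k(1-\eta_l).$$
By induction, all entries of $Q_k$ are at most $H(1-\Pi_k)$. At an absorbing state with reward $\alpha$, they equal $\alpha H(1-\Pi_k)$.

Let $p=(H-2)/(H-1)$, so that $\gamma p=1-2/H$, and let $0<g\le H/4$. Consider the following decision process. State 1 is the overestimation example of Li et al. (2024), which builds on Azar et al. (2013).

- State 0 is absorbing, with reward 0.
- At state 1, both actions earn 1 and lead to state 1 with probability $p$, and to state 0 otherwise.
- State 2 is absorbing, with reward $\alpha=1/2+g/H$.
- At state 3, action 1 has the reward and transition law of the actions at state 1. Action 2 earns $\alpha$ and leads to state 2.

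We have $Q^*(3,1)=H/2$, $Q^*(3,2)=H/2+g$ and $Q_n(3,2)=\alpha H(1-\Pi_n)$. The variable
$$\Upsilon=\frac{Q_n(3,1)}{1-\Pi_n}-\frac H2$$
is at most $H/2$, and its law does not depend on $g$. If $\Upsilon>g$, then $\mathcal L_n\ge g$. With $g_j=2^{-j}H$ and any $J\ge2$, we have $\Upsilon\le g_J+\sum_{j=2}^Jg_j\mathbf 1\{\Upsilon>g_j\}$. Hence
$$\mathcal R_n\ge(\mathbb E\Upsilon-g_J)/J.\tag{14}$$

Set $m_k=\mathbb EQ_k(1,1)=\mathbb EQ_k(3,1)$ and $d_k=Q_k(1,1)-Q_k(1,2)$. Since $\mathbb EV_{Q_k}(1)=m_k+\mathbb E|d_k|/2$,
$$m_k=(1-2\eta_k/H)m_{k-1}+\eta_k+\tfrac12\gamma p\,\eta_k\mathbb E|d_{k-1}| .$$
It follows that $m_k\ge(H/2)(1-\Pi_k^2)$, and that
$$\mathbb E\Upsilon\ge\frac H2\Pi_n+\frac{\gamma p}2\sum_k\eta_k\mathbb E|d_{k-1}|\prod_{l=k+1}^n(1-2\eta_l/H),\qquad\Pi_n\ge e^{-2\tau/H}.\tag{15}$$

Suppose that $\tau\ge5H$. Working backward from $n$, form $\lceil H\rceil+1$ consecutive blocks of indices, each with stepsize sum in $[1,2)$. Their total stepsize is at most $3H$. For an index $i$ in these blocks, we therefore have $m_{i-1}\ge H/4$, and the product in (15) is at least $e^{-12}$.

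Let $k$ belong to a block other than the earliest. Let $\mathcal J$ consist of the indices from the start of the preceding block to $k-1$, and let $j=|\mathcal J|$. We can write
$$d_{k-1}=\gamma\sum_{i<k}w_{i,k-1}V_{Q_{i-1}}(1)\,\epsilon_i,$$
where $\epsilon_i$ is the difference of two independent Bernoulli variables with parameter $p$. It is symmetric and independent of the past, and its variance $v$ lies in $[1/H,3/H]$.

Set $\alpha'=\frac14\min\{1,\sqrt{H/j}\}$ and $S=\sin(\alpha'\sum_{i\in\mathcal J}\epsilon_i)$. The terms of $d_{k-1}$ that precede $\mathcal J$ are independent of $S$, which is centered. For $i\in\mathcal J$, let $\Sigma_-$ and $\Sigma_+$ be the sums of the $\epsilon_l$ over the indices of $\mathcal J$ before and after $i$. By symmetry,
$$\mathbb E\big[V_{Q_{i-1}}(1)\,\epsilon_iS\big]=\mathbb E\big[V_{Q_{i-1}}(1)\cos(\alpha'\Sigma_-)\big]\cdot v\sin\alpha'\cdot\mathbb E\cos(\alpha'\Sigma_+).$$
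We have $\mathbb E[1-\cos(\alpha'\Sigma_\pm)]\le\alpha'^2vj/2\le1/8$. The first factor is thus at least $H/4-H/8$, and the whole product is at least $c\alpha'$. Since $\sum_{i\in\mathcal J}w_{i,k-1}\ge1-e^{-1}$, we obtain
$$\mathbb E|d_{k-1}|\ge\mathbb E[d_{k-1}S]\ge c\min\{1,\sqrt{H/j}\}.$$

At least half of the $\lceil H\rceil$ pairs of consecutive blocks contain at most $4n/H$ indices. Hence the sum in (15) is at least $c\min\{H,H^2/\sqrt n\}$. If $\tau<5H$, the first term of (15) is already at least $cH$. In both cases,
$$\mathbb E\Upsilon\ge c\big[He^{-2\tau/H}+\min\{H,H^2/\sqrt n\}\big].$$
We conclude by taking $J=\lceil\log_2n+C\rceil$ in (14). $\square$

### 4.8 Proof of Lemma 8

Let states 0 and 1 be absorbing, with rewards 0 and 1. At state 2, action 1 earns $1/2$ and leads to state 0 or 1 with equal probabilities. Action 2 earns $1/2-g$ and returns to state 2. We take
$$g=\min\{1/2,\,H\nu_n/32\}.$$
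Then $V^*(2)=H/2$, and a policy that chooses action 2 loses $gH$.

Set $h_k=H(1-\Pi_k)$, $X_k=Q_k(2,1)-h_k/2$ and $X_k'=Q_k(2,2)-h_k/2$. For independent uniform signs $\epsilon_k$,
$$X_k=(1-\eta_k)X_{k-1}+\tfrac12\gamma\eta_kh_{k-1}\epsilon_k,\qquad X_k'\ge(1-\eta_k)X_{k-1}'+\eta_k(\gamma X_{k-1}-g).$$
It follows that $X_n'-X_n\ge\sum_ic_i\epsilon_i-g$, where
$$c_i=\tfrac12\gamma h_{i-1}\Big(\gamma\sum_{k>i}w_{k,n}w_{i,k-1}-w_{i,n}\Big).$$
If $\tau-t_i\le1/4$, then $h_{i-1}\ge H/2$, $w_{i,n}\ge3\eta_i/4$, and
$$\sum_{k>i}w_{k,n}w_{i,k-1}=w_{i,n}\sum_{k>i}\frac{\eta_k}{1-\eta_k}\le\frac{w_{i,n}}3 .$$
For these indices, $|c_i|\ge H\eta_i/16$. Therefore $(\sum_ic_i^2)^{1/2}\ge2g$.

By symmetry and the Paley–Zygmund inequality, $\sum_ic_i\epsilon_i>g$ with probability at least $3/32$. On this event, action 2 is the only greedy action at state 2. Hence $\mathcal R_n\ge3gH/32$. $\square$
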